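\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\normalfont(\theenumi)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\series}{\K\langle\!\langle\Sigma\rangle\!\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Extensions, quotients, and unconditional bases]{Extensions and
  quotients of the algebra of bounded operators on a Banach space with
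  an unconditional basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46H40, 46M18, 47L10; Secondary 05C15, 46B15,
  46B45, 46H10}

\begin{abstract}
We construct a uniformly convex Banach space~$E$ with an unconditional
basis, having type~$p$ and cotype~$q$ whenever $1<p<2<q<\infty$, such
that the Banach algebra~$\B(E)$ of bounded operators on~$E$ has a
discontinuous point derivation and a one-dimensional extension which
splits algebraically, but not strongly. Thus the phenomena found by
Read and by Kania, Laustsen, and Skillicorn occur for Banach lattices
very close to Hilbert space. The same construction yields a reflexive
Banach space~$F$ with an unconditional basis such that every unital
Banach algebra of cardinality at most the continuum is isometrically a
quotient of~$\B(F)$. No superreflexive space has this last property.
\end{abstract}
\maketitle

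\section{Introduction and the main results}
\noindent
Let $\phi\colon\mathscr{A}\to\B$ be a continuous, surjective
homomorphism between Banach algebras. The resulting short-exact
sequence
\begin{equation}\label{extension}
\{0\}\longrightarrow\ker\phi\longrightarrow\mathscr{A}
\overset{\phi}{\longrightarrow}\B\longrightarrow\{0\}
\end{equation}
is called an \emph{extension} of~$\B$. It \emph{splits algebraically}
if some algebra homomorphism is a right inverse of~$\phi$, and it
\emph{splits strongly} if this homomorphism can be chosen continuous.
It is \emph{admissible} if $\ker\phi$ is a complemented subspace
of~$\mathscr{A}$, and \emph{singular} if all products in~$\ker\phi$
vanish.

Bade, Dales, and Lykova~\cite{bdl} asked for which Banach algebras an
algebraic splitting can always be replaced with a strong one. For the
algebra~$\B(E)$ of bounded operators on a Banach space~$E$, the answer
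depends on the geometry of~$E$:
\begin{enumerate}
\item If $E\cong E\oplus E$, then every homomorphism from~$\B(E)$ into
  a Banach algebra is continuous, by a theorem of
  Johnson~\cite{johnson}. This covers all spaces with a symmetric
  basis.
\item Read~\cite{read} found a space~$E_{\mathrm R}$ with a
  discontinuous derivation from~$\B(E_{\mathrm R})$. Laustsen and
  Skillicorn~\cite{LS1,LS2} showed that $\B(E_{\mathrm R})$ has a
  singular extension whose splittings exist, but are all discontinuous.
  Kania, Laustsen, and Skillicorn~\cite{KLS} then produced such an
  extension which is also admissible.
\item Many Banach algebras are now known to be Calkin algebras. In
  particular, Liu and Shen have realized in this way triangular algebras
  with large square-zero radicals~\cite{LiuShen2} and all countable
  $\ell_\infty$-sums of finite-dimensional, unital Banach
  algebras~\cite{LiuShen1}.
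\end{enumerate}

The spaces in (ii) and~(iii) are designed to have few operators modulo
a suitable ideal. An unconditional basis works against this, because it
places a copy of~$\ell_\infty$ inside~$\B(E)$. In the extreme case of
Gowers' space~\cite{gowers}, the quotient of~$\B(E)$ by the strictly
singular operators is~$\ell_\infty/c_0$ (see~\cite{GM}), and all
derivations from that algebra are continuous. We are therefore led to
ask:
\begin{center}
\emph{Does an unconditional basis for~$E$ force derivations
  from~$\B(E)$ to be continuous,\\ or algebraically split extensions
  of~$\B(E)$ to split strongly?}
\end{center}
It does neither, even when~$E$ is almost Hilbertian. Throughout, the
scalar field~$\K$ may be $\mathbb{R}$ or~$\mathbb{C}$, the identity of a
unital Banach algebra has norm one, and no axioms beyond ZFC are used.

\begin{theorem}\label{thmA}
There is a uniformly convex Banach space~$E$ with a $1$-unconditional
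basis, having type~$p$ and cotype~$q$ whenever $1<p<2<q<\infty$, such
that:
\begin{enumerate}
\item\label{thmA1} $\B(E)$ has a singular, admissible extension with
  one-dimensional kernel which splits algebraically, but not strongly;
\item\label{thmA2} there is a discontinuous derivation from~$\B(E)$ into
  a one-dimensional Banach bimodule.
\end{enumerate}
\end{theorem}

We know of no earlier example of a space with an unconditional basis
which has either of these two properties. When uniform convexity is
relaxed to reflexivity, an unconditional basis turns out to impose no
restriction at all on the quotients of~$\B(E)$.

\begin{theorem}\label{thmB}
There is a reflexive Banach space~$F$ with a $1$-unconditional basis
such that a unital Banach algebra is isometrically isomorphic to a
quotient of~$\B(F)$ if and only if its cardinality is at most the
continuum. Moreover, $\B(F)$ has properties~\eqref{thmA1}
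and~\eqref{thmA2} of Theorem~{\normalfont\ref{thmA}}.
\end{theorem}

So the quotients of this one algebra include every separable, unital
Banach algebra and~$\B(X)$ for every separable Banach space~$X$. (For
separable, reflexive~$X$, Horv\'ath~\cite{horvath} obtained~$\B(X)$ as a
proper quotient of the algebra of operators on a non-separable space.)
The emphasis in Theorem~\ref{thmB} is on the geometry of~$F$. If one
asks only for a separable space, then the statement about quotients can
be deduced from~\cite{LiuShen1} by taking ultrafilter limits in an
$\ell_\infty$-sum of truncated free algebras. That route cannot lead to
an unconditional basis: the Calkin algebra of a space with such a basis
contains uncountably many orthogonal idempotents, so it is never a
countable $\ell_\infty$-sum of finite-dimensional algebras.

Both theorems rest on the following realization result. A norm~$\nu$
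on~$\K^V$, where $V$ is a finite set, is \emph{absolute} if
$\nu(\xi)\le\nu(\eta)$ whenever $|\xi|\le|\eta|$ coordinatewise. We write
$\|a\|_\nu$ for the corresponding operator norm of a $V\times V$
matrix~$a$. Suppose that, for each $i\in\N$, we are given a non-empty,
finite set~$V_i$ and a non-empty, countable family~$\mathcal{N}_i$ of
absolute norms on~$\K^{V_i}$. Let~$\M$ be the unital Banach algebra of
all sequences $a=(a_i)_{i\in\N}$, where $a_i$ is a $V_i\times V_i$
matrix, such that
\begin{equation}\label{defM}
\|a\|=\sup\{\|a_i\|_\nu : i\in\N,\ \nu\in\mathcal{N}_i\}<\infty.
\end{equation}

\begin{theorem}\label{thmC}
There are a reflexive Banach space~$E$ with a $1$-unconditional basis
and contractive, unital homomorphisms $\psi\colon\B(E)\to\M$ and
$\rho\colon\M\to\B(E)$ such that $\psi\rho$ is the identity on~$\M$. If
all the given norms are weighted $\ell_2$-norms, then $E$ is uniformly
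convex and has type~$p$ and cotype~$q$ whenever $1<p<2<q<\infty$.
\end{theorem}

We prove this in Section~\ref{sec2}. The proof uses the coding of Maurey
and Rosenthal~\cite{MR}. That coding can make an unconditional basis
rigid is an insight of Gowers~\cite{gowers}, and interpolation was used
by Ferenczi~\cite{ferenczi} to make a coded space uniformly convex.

The algebra~$\M$ still contains all bounded diagonal matrices. In
Section~\ref{sec3} we collapse them to scalars while keeping a free
algebra off the diagonal. For this we use a labelled version of Zykov's
graphs of large chromatic number~\cite{zykov}, oriented so that paths
are determined by their end points, as in the work of Kierstead and
Trotter~\cite{KT}.

\section{Proof of Theorem~\ref{thmC}}\label{sec2}

\subsection*{A sequence of norms on $\ell_2$}
Set $m_j=4^{j^2}$ for $j\ge0$. For a non-empty, finite set
$A\subseteq\N$, let $u_A=|A|^{-1/2}1_A\in\ell_2$, and define
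\[ \mu_j(y)=\sup\{\langle|y|,u_B\rangle : |B|=m_j\}\le\|y\|_2\qquad
(y\in\ell_2). \]
If $|A|=m_{j'}$ with $j'\ne j$, then
\begin{equation}\label{lacunary}
\mu_j(u_A)=\frac{\min\{m_j,m_{j'}\}}{\sqrt{m_jm_{j'}}}
=2^{-|j^2-j'^2|}\le 2^{-j-j'}.
\end{equation}

Fix numbers $\theta_k\in(0,1/2]$ such that $\theta_k\to0$ and
$k^{\theta_k}\to\infty$, and set $p_k=2/(1+\theta_k)$. Choose pairwise
disjoint, infinite sets $J_k\subseteq\N$ with
\begin{equation}\label{Jk}
(k2^{-\min J_k})^{\theta_k}\le2^{-k}\qquad(k\in\N).
\end{equation}
We write $A<B$ when $\max A<\min B$. For each~$k$, take an
injection~$\sigma_k$ into~$J_k$, defined on the countable set of all
finite sequences $A_1<\dots<A_t$ of non-empty, finite subsets of~$\N$,
such that $\sigma_k(A_1,\dots,A_t)>\max A_t$.

A sequence $A_1<\dots<A_k$ is \emph{$k$-special} if $|A_t|=m_{j_t}$ for
each~$t$, where $j_1\in J_k$ and $j_{t+1}=\sigma_k(A_1,\dots,A_t)$ for
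$t<k$. In this case $|A_1|<\dots<|A_k|$, and we call
$f=\sum_{t=1}^ku_{A_t}$ a \emph{$k$-special vector}. Note that
$\|f\|_2=\sqrt k$, and that every infinite subset of~$\N$ contains the
support of a $k$-special vector. Let $\mathcal{F}_k$ be the convex hull
of the $k$-special vectors, and define a lattice norm on~$\ell_2$ by
\[ q_k(y)=\sup\bigl\{\bigl\||y|f^{\theta_k}\bigr\|_{p_k} :
f\in\mathcal{F}_k\bigr\}, \]
where products and powers are taken coordinatewise. Since
$1/p_k=\theta_k+(1-\theta_k)/2$, H\"older's inequality gives
\begin{equation}\label{holder}
q_k(y)\le\Bigl(\sup_{f\ k\text{-special}}\langle|y|,f\rangle
\Bigr)^{\theta_k}\|y\|_2^{1-\theta_k}
\le\Bigl(k\sup_{j\in J_k}\mu_j(y)\Bigr)^{\theta_k}\|y\|_2^{1-\theta_k}.
\end{equation}
In particular, $q_k$ is continuous on~$\ell_2$.

\begin{lemma}\label{scalar}
\begin{enumerate}
\item\label{scalar1} If $|A|=m_j$ for some $j\ge0$, then
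  $\sum_{l}q_l(u_A)^2\le3$.
\item\label{scalar2} If $f$ is a $k$-special vector, then $q_k(f)^2\ge
  k^{1+\theta_k}$ and $\sum_{l\ne k}q_l(f)^2\le k$.
\item\label{scalar3} The norm $q_k$ is $p_k$-convex and $p_k'$-concave
  with constants one, where $p_k'$ is the conjugate exponent of~$p_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{scalar1}. If $j\notin J_l$, then $q_l(u_A)\le2^{-l}$ by
\eqref{lacunary}--\eqref{holder}. There is at most one~$l$ with $j\in
J_l$. The sets in an $l$-special sequence have distinct sizes, so
\eqref{lacunary} gives $\langle u_A,f\rangle\le2$ for each $l$-special
vector~$f$. Hence $q_l(u_A)^2\le2$ for this~$l$.

\eqref{scalar2}. We have $q_k(f)\ge\|f^{1+\theta_k}\|_{p_k}=
k^{(1+\theta_k)/2}$. For $j\notin J_k$, \eqref{lacunary} gives
$\mu_j(f)\le2^{-j}\sum_t2^{-j_t}\le2^{-j}$. Therefore
$q_l(f)\le2^{-l}\sqrt k$ for $l\ne k$.

\eqref{scalar3}. We suppress the index~$k$. A supremum of weighted
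$\ell_p$-seminorms is $p$-convex. Let $y=(\sum_s|y_s|^{p'})^{1/p'}$ for
finitely many $y_s\in\ell_2$, and let $f=\sum_s\lambda_sf_s$ be a convex
combination of vectors $f_s\in\mathcal{F}$. Since $p/p'+\theta p=1$,
H\"older's inequality shows that
\[ \sum_s|y_s|^p(\lambda_sf_s)^{\theta p}\le y^pf^{\theta p} \]
in each coordinate. Summing over the coordinates and taking suprema over
the~$f_s$, we get $\sum_s\lambda_s^{\theta p}q(y_s)^p\le q(y)^p$. The
maximum of the left-hand side over all choices of~$(\lambda_s)$ is
$(\sum_sq(y_s)^{p'})^{p/p'}$.
\end{proof}

Our next lemma says that an estimate like~\eqref{lacunary} survives when
the unit vectors are replaced with any bounded, disjoint sequence.

\begin{lemma}\label{flatten}
Let $N\subseteq\N$ be infinite, and let $(y_n)_{n\in N}$ be non-negative
vectors in the unit ball of~$\ell_2$ with finite, pairwise disjoint
supports. For each $\epsilon>0$, there is $j(\epsilon)\in\N$ with the
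following property. Whenever $j\ge j(\epsilon)$, every cofinite subset
of~$N$ contains a set~$A$ such that $|A|=m_j$ and
\[ \mu_{j'}\Bigl(|A|^{-1/2}\sum_{n\in A}y_n\Bigr)\le\epsilon\qquad
(j'\ne j). \]
\end{lemma}

\begin{proof}
Set $\eta=\epsilon/4$. After shrinking~$N$, we may suppose that the
decreasing rearrangements of the vectors~$y_n$ converge coordinatewise
to some $y\in\ell_2$. Choose $R\in\N$ with $\sum_{r>R}y(r)^2<\eta^2$.
Write $y_n=y_n'+y_n''$, where $y_n'$ consists of $R$ largest coordinates
of~$y_n$. Then, for each~$M$, all sufficiently large $n\in N$ satisfy
\begin{equation}\label{thin}
\|1_By_n''\|_2\le\eta\quad\text{whenever}\quad|B|\le M.
\end{equation}

Let $m=m_j$. In the given cofinite subset of~$N$, choose
$n_1<\dots<n_m$ successively so that $n_{s+1}$ satisfies~\eqref{thin}
for $M=M_s:=\eta^{-2}\sum_{r\le s}|\supp y_{n_r}|$. Set
$A=\{n_1,\dots,n_m\}$.

The vector $m^{-1/2}\sum_{n\in A}y_n'$ has at most $Rm$ non-zero
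coordinates, each at most~$m^{-1/2}$. So for $j'\ne j$ its
$\mu_{j'}$-norm is at most $R2^{-j}$, by the calculation
in~\eqref{lacunary}.

Now let $B$ be any non-empty, finite set. Let $s$ be the least index
with $|B|\le M_s$, taking $s=m$ if there is none. We split
$\langle m^{-1/2}\sum_ry_{n_r}'',u_B\rangle$ into three parts. The terms
with $r<s$ form a vector of norm at most one whose support has at most
$\eta^2|B|$ points, so they contribute at most~$\eta$. The term with
$r=s$ contributes at most~$m^{-1/2}$. By~\eqref{thin} and disjointness,
the terms with $r>s$ form a vector whose restriction to~$B$ has norm at
most~$\eta$.

The quantity to be estimated is thus at most $R2^{-j}+2\eta+m_j^{-1/2}$,
which is at most~$\epsilon$ for all large~$j$.
\end{proof}

\subsection*{The Banach space}
For each $i$, single out one norm in~$\mathcal{N}_i$ and denote it
by~$\|\cdot\|$. Multiplying a norm by a positive constant does not
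affect~\eqref{defM}, so we may suppose that $\nu\le\|\cdot\|$ for each
$\nu\in\mathcal{N}_i$. Let $(i_k,\nu_k)_{k\in\N}$ be a sequence in which
every pair $(i,\nu)$ with $\nu\in\mathcal{N}_i$ occurs infinitely often,
and partition~$\N$ into infinite sets $N_i$ $(i\in\N)$.

Let $Z$ be the space of sequences $x=(x(n))_{n\in\N}$ such that
$x(n)\in\K^{V_i}$ for $n\in N_i$ and
$\widehat x:=(\|x(n)\|)_{n\in\N}\in\ell_2$. It is reflexive in the norm
$x\mapsto\|\widehat x\|_2$. For $x\in Z$, set $Q_k(x)=q_k(y)$, where
$y(n)=\nu_k(x(n))$ for $n\in N_{i_k}$ and $y(n)=0$ otherwise. Then
$Q_k(x)\le q_k(\widehat x)$, so $Q_k$ is a continuous seminorm on~$Z$.
We define
\begin{equation}\label{defE}
E=\Bigl\{x\in Z : \|x\|^2:=\|\widehat x\|_2^2+\sum_{k=1}^\infty
Q_k(x)^2<\infty\Bigr\}.
\end{equation}

\begin{lemma}\label{geometry}
The space~$E$ has all the geometric properties stated in
Theorem~{\normalfont\ref{thmC}}.
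\end{lemma}

\begin{proof}
Let $Z_k$ be $Z$ with the equivalent norm
$(2^{-k}\|\widehat x\|_2^2+Q_k(x)^2)^{1/2}$. Then $E$ is isometric to
the closed subspace of constant sequences in
$(\bigoplus_kZ_k)_{\ell_2}$, so it is a reflexive Banach space. The
finitely supported sequences belong to~$E$ by
Lemma~\ref{scalar}\eqref{scalar1} with $j=0$, and they are dense by
dominated convergence. The norm is an increasing function of the moduli
of the scalar coordinates. Hence the unit vectors, indexed by
$\bigcup_i(N_i\times V_i)$, form a $1$-unconditional basis.

Suppose that all the given norms are weighted $\ell_2$-norms, and let
$1<p<2$. Such norms are $p$-convex and $p'$-concave with constants one.
By Lemma~\ref{scalar}\eqref{scalar3} and \cite[Proposition~1.d.5]{LT},
the same is true of~$q_k$, and hence of~$Q_k$, whenever $p_k\ge p$. Both
properties pass to $\ell_2$-sums.

Taking $p=4/3$, we see that $E$ is $4/3$-convex and $4$-concave with
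constants one, so it is uniformly convex by \cite[Theorem~1.f.1]{LT}. For
a general $p<2$, only finitely many~$k$ have $p_k<p$, and omitting these
terms from~\eqref{defE} gives an equivalent norm. Thus $E$ is $p$-convex
and $p'$-concave, and it therefore has type~$p$ and cotype~$p'$; see
\cite[Section~1.f]{LT}.
\end{proof}

For $\xi\in\K^{V_i}$ and a finitely supported scalar sequence~$y$ with
support in~$N_i$, we write $y\otimes\xi=(y(n)\xi)_{n}\in E$.
Lemma~\ref{scalar}\eqref{scalar1} shows that
\begin{equation}\label{flatbound}
\|u_A\otimes\xi\|\le2\|\xi\|\qquad(A\subseteq N_i,\ |A|=m_j,\ j\ge0).
\end{equation}
This applies in particular to the unit vectors $e_n=u_{\{n\}}$.

Let $P_n$ be the projection of~$E$ onto its $n^{\text{th}}$ term. For
$S\in\B(E)$ and $n\in N_i$, we regard $S_n=P_nSP_n$ as a $V_i\times V_i$
matrix. If finitely many vectors $z_n\in E$ have pairwise disjoint
supports in~$\N$, then
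\begin{equation}\label{average}
\Bigl\|\sum_nP_nSz_n\Bigr\|\le\|S\|\,\Bigl\|\sum_nz_n\Bigr\|.
\end{equation}
Indeed, the vector on the left is the average of
$(\sum_n\epsilon_nP_n)S(\sum_n\epsilon_nz_n)$ over all signs
$\epsilon_n=\pm1$. Consequently, $(\Delta S)x=(S_nx(n))_n$ defines an
operator $\Delta S$ on~$E$ of norm at most~$\|S\|$.

The heart of the matter is that taking diagonal blocks is asymptotically
multiplicative.

\begin{lemma}\label{rigid}
Let $S,T\in\B(E)$ and $i\in\N$. Then $(TS)_n-T_nS_n\to0$ as $n\to\infty$
in~$N_i$.
\end{lemma}

\begin{proof}
Since $(T\Delta S)_n=T_nS_n$, we may replace~$S$ with $S-\Delta S$ and
so suppose that $S_n=0$ for each~$n$. We may also suppose that
$\|S\|\le1/4$ and $\|T\|\le1$. If the conclusion fails, then there are a
unit vector $\xi\in\K^{V_i}$, a number $\delta>0$, and an infinite set
$N\subseteq N_i$ such that $\|(TS)_n\xi\|\ge2\delta$ for $n\in N$.

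The sequence $(e_n\otimes\xi)_{n\in N}$ is bounded and coordinatewise
null in a reflexive space, so it is weakly null. After shrinking~$N$, we
can therefore find pairwise disjoint, finite intervals $I_n\ni n$ such
that the restrictions~$z_n$ of $S(e_n\otimes\xi)$ to~$I_n$ satisfy
\[ \sum_{n\in N}\|z_n-S(e_n\otimes\xi)\|\le\min\{\delta,1/2\}. \]
Each $z_n$ vanishes on~$N$, because $I_n\cap N=\{n\}$ and $S_n=0$. We
also have $\|(Tz_n)(n)\|\ge\delta$. By~\eqref{flatbound}, the vector
$x_A=|A|^{-1/2}\sum_{n\in A}z_n$ has norm at most one whenever
$A\subseteq N$ and $|A|=m_j$ for some $j\ge0$.

Fix $k$ with $(i_k,\nu_k)=(i,\|\cdot\|)$. Let $A_1<\dots<A_k$ be a
$k$-special sequence in~$N$, with special vector~$f$, and set
$x_t=x_{A_t}$ and $x=\sum_tx_t=\sum_nf(n)z_n$. By~\eqref{average} and
Lemma~\ref{scalar}\eqref{scalar2},
\begin{equation}\label{lower}
\|x\|^2\ge Q_k\Bigl(\sum_nf(n)P_nTz_n\Bigr)^2\ge\delta^2q_k(f)^2\ge
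\delta^2k^{1+\theta_k}.
\end{equation}
We shall choose the special sequence so that $\|x\|^2\le8k$. This
contradicts~\eqref{lower} when $k$ is large.

Write $Q'(z)=(Q_l(z))_{l\ne k}\in\ell_2$ for $z\in E$, and
$|A_t|=m_{j_t}$. We arrange that
\begin{equation}\label{small}
\mu_j(\widehat x_t)\le\epsilon_t\qquad(j\ne j_t),
\end{equation}
where $\epsilon_t\in(0,k^{-2}]$ depends only on $A_1,\dots,A_{t-2}$ and
is defined as follows. We have $\|Q'(x_t)\|_2\le1$, and
\eqref{small} and~\eqref{holder} imply that
$Q_l(x_t)\le(l\epsilon_t)^{\theta_l}$ for each $l\ne k$. On the unit ball
of~$\ell_2$, coordinatewise convergence implies weak convergence. So,
once $A_1,\dots,A_{t-2}$ are known, we can take~$\epsilon_t$ so small
that \eqref{small} forces
\begin{equation}\label{orth}
\langle Q'(x_s),Q'(x_t)\rangle\le k^{-2}\qquad(s\le t-2).
\end{equation}

To carry out the recursion, apply Lemma~\ref{flatten} to
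$(\widehat z_n)_{n\in N}$, and begin with $j_1\in J_k$ such that
$j_1\ge j(\epsilon_1)$. Suppose that $A_1,\dots,A_{t-1}$ have been chosen
and that $j_t\ge j(\epsilon_t)$. The number~$\epsilon_{t+1}$ is then
already determined. The lemma provides a set $A_t\subseteq N$ of
size~$m_{j_t}$ which satisfies~\eqref{small} and lies to the right of the
earlier sets and of~$j(\epsilon_{t+1})$. It follows that
$j_{t+1}=\sigma_k(A_1,\dots,A_t)\ge j(\epsilon_{t+1})$, so the recursion
continues.

We now estimate the three parts of~$\|x\|^2$. Disjointness gives
$\|\widehat x\|_2^2\le k$. By~\eqref{orth},
\[ \|Q'(x)\|_2^2\le\Bigl\|\sum_tQ'(x_t)\Bigr\|_2^2\le k+2(k-1)+1\le3k. \]
To estimate~$Q_k(x)$, let $B_1<\dots<B_k$ be any $k$-special sequence,
and consider the sum $\sum_{s,t}\langle\widehat x_t,u_{B_s}\rangle$.
Each term is at most one, and by~\eqref{small} the terms with
$|B_s|\ne|A_t|$ add up to at most one. Among the pairs with
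$|B_s|=|A_t|$, at most one has $s=1$ and at most one has $t=1$. If
$s,t\ge2$ and $|B_s|=|A_t|$, then the injectivity of~$\sigma_k$ shows
that $s=t$ and $B_r=A_r$ for each $r<t$. So for all such pairs except the
last, we have $B_s=A_s\subseteq N$, and the corresponding term is zero.

The sum is therefore at most~$4$, and \eqref{holder} gives
$Q_k(x)^2\le4^{2\theta_k}k^{1-\theta_k}\le4k$. Altogether
$\|x\|^2\le8k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{thmC}}]
For $a\in\M$ and $x\in E$, set $(\rho(a)x)(n)=a_ix(n)$ for $n\in N_i$. It
is immediate from~\eqref{defM} and~\eqref{defE} that $\rho$ is a
contractive, unital homomorphism.

Choose a free ultrafilter on each set~$N_i$. For $S\in\B(E)$, the
matrices $S_n$ $(n\in N_i)$ are bounded by~\eqref{flatbound}, so they
have a limit~$\psi(S)_i$ along this ultrafilter. The map
$\psi\colon S\mapsto(\psi(S)_i)_{i\in\N}$ is linear and unital, it is
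multiplicative by Lemma~\ref{rigid}, and $\psi\rho(a)=a$ for $a\in\M$.

It remains to show that $\|\psi(S)\|\le\|S\|$. Let $i\in\N$,
$\nu\in\mathcal{N}_i$, $\xi\in\K^{V_i}$, and $0<c<\nu(\psi(S)_i\xi)$. The
set $N=\{n\in N_i:\nu(S_n\xi)\ge c\}$ is infinite. Take $k$ with
$(i_k,\nu_k)=(i,\nu)$ and a $k$-special vector~$f$ supported in~$N$. By
Lemma~\ref{scalar}\eqref{scalar2},
\[ c^2q_k(f)^2\le\|(\Delta S)(f\otimes\xi)\|^2\le
\|S\|^2\bigl(\nu(\xi)^2q_k(f)^2+2k\|\xi\|^2\bigr). \]
Divide by $q_k(f)^2\ge k^{1+\theta_k}$ and let $k\to\infty$ to obtain
$c\le\|S\|\nu(\xi)$. Together with Lemma~\ref{geometry}, this completes
the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{sec3}

\subsection*{Labelled graphs}
Consider a directed graph whose edges are labelled with letters from a
finite, non-empty alphabet~$\Lambda$. A \emph{path} is a finite sequence
of consecutive edges, and its \emph{label} is the word that they spell.
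Each vertex counts as a path whose label is the empty
word~$\varnothing$. We call a set of vertices \emph{full} if, for each
$t\in\Lambda$, it contains both ends of some edge labelled~$t$.

\begin{lemma}\label{zykov}
For each integer $c\ge0$, there is a finite, non-empty, directed graph
with labels in~$\Lambda$ such that:
\begin{enumerate}
\item\label{zykov1} there is at most one path from any given vertex to
  any given vertex, so that in particular there are no cycles;
\item\label{zykov2} whenever $c$ sets cover the vertex set, one of them
  is full.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c=0$, take a single vertex. Given such a graph for~$c$, take
disjoint copies $G_{s,t}$ of it, for $1\le s\le c+1$ and $t\in\Lambda$.
For every way of choosing one vertex $v_{s,t}$ from each copy, add a new
vertex, together with an edge labelled~$t$ from each $v_{s,t}$ to it. A
new vertex has no outgoing edges and receives exactly one edge from each
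copy, so \eqref{zykov1} is preserved.

Suppose that $C_1,\dots,C_{c+1}$ cover the vertices and that none of them
is full. No copy is covered by $c$ of these sets, so each $C_s$ meets
every copy. Choose $v_{s,t}$ in $C_s\cap G_{s,t}$. The corresponding new
vertex lies in some~$C_s$, and this set is then full, a contradiction.
\end{proof}

Let $\Sigma$ be the set of non-zero sequences in $\{0,1\}^{\N}$, and let
$\Lambda_i$ be the set of non-zero strings in~$\{0,1\}^i$. For a
letter~$t$ in any of these alphabets, let $\kappa(t)$ be the position of
its first~$1$. We give a word the \emph{weight}
\[ \omega(t_1t_2\cdots t_n)=\frac{1}{\kappa(t_2)\cdots\kappa(t_n)}, \]
so that words of length at most one have weight one. Clearly
$\omega(ww')\le\omega(w)\omega(w')$.

Let $D_i$ be the graph given by Lemma~\ref{zykov} for $\Lambda=\Lambda_i$
and $c=i$, and let $V_i$ be its vertex set. For a word~$w$
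over~$\Lambda_i$, let $T_w$ be the $V_i\times V_i$ matrix whose $(u,v)$
entry is~$1$ if there is a path from~$u$ to~$v$ labelled~$w$, and is~$0$
otherwise. Uniqueness of paths implies that $T_wT_{w'}=T_{ww'}$.

A \emph{tree} in~$D_i$ is a set $\tau\subseteq V_i$ with a \emph{root}
$v\in\tau$ such that each $u\in\tau$ has a path to~$v$ inside~$\tau$, and
the labels~$w_u$ of these paths are pairwise distinct. The vertices of a
single path form a tree.

From now on, fix $r\in\{1,2\}$.

\begin{lemma}\label{norms}
There is a countable family~$\mathcal{N}_i$ of weighted $\ell_r$-norms
on~$\K^{V_i}$ with the following properties.
\begin{enumerate}
\item\label{norms1} $\|T_w\|_\nu\le(1+1/i)\omega(w)$ for each
  $\nu\in\mathcal{N}_i$ and each non-empty word~$w$ over~$\Lambda_i$.
\item\label{norms2} Let $a$ be a matrix with $\|a\|_\nu\le1$ for each
  $\nu\in\mathcal{N}_i$. Then $a(u,z)=0$ unless there is a path from~$u$
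  to~$z$, and
  \[ \sum_{u\in\tau}|\omega(w_u)a(u,v)|^r\le1 \]
  for each tree~$\tau$ with root~$v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=|V_i|$. As $D_i$ has no cycles, there is a function
$g\colon V_i\to\{1,\dots,d\}$ which increases strictly along every edge.
Given a tree~$\tau$, define $h=0$ on~$\tau$, $h=g$ on the vertices
outside~$\tau$ that can be reached by a path from~$\tau$, and $h=g-d-1$
on all remaining vertices. By uniqueness of paths to the root, a path
that begins and ends in~$\tau$ stays in~$\tau$. It follows that $h$
increases strictly along every edge that does not have both ends
in~$\tau$.

For $R\in\N$, set $c(u)=\omega(w_u)$ for $u\in\tau$ and $c(u)=R^{h(u)}$
for $u\notin\tau$, and let
\[ \nu_{\tau,R}(\xi)=\Bigl(\sum_{u\in V_i}|c(u)\xi(u)|^r\Bigr)^{1/r}. \]
The norm of~$T_w$ with respect to~$\nu_{\tau,R}$ is the
$\ell_r$-operator norm of the matrix with entries $c(u)T_w(u,z)/c(z)$.
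Let $w$ be non-empty. The entries outside $\tau\times\tau$ tend to zero
as $R\to\infty$. A non-zero entry inside $\tau\times\tau$ has $w_u=ww_z$.
Hence it is at most~$\omega(w)$, and there is at most one such entry in
each row and each column.

There are only finitely many trees and finitely many words with
$T_w\ne0$. So \eqref{norms1} holds for
$\mathcal{N}_i=\{\nu_{\tau,R}:\tau\text{ a tree},\ R\ge R_i\}$, provided
that $R_i$ is large enough.

Let $a$ be as in~\eqref{norms2}. The inequality follows by applying~$a$
to the unit vector~$e_v$, for which $\nu_{\tau,R}(e_v)=1$. If there is no
path from~$u$ to~$z$, take $\tau=\{u\}$. Then $h(z)<0$, and
$|a(u,z)|\le\nu_{\tau,R}(ae_z)\le R^{h(z)}\to0$ as $R\to\infty$.
\end{proof}

\subsection*{Ultrafilters of paths}
Let $\Sigma^*$ be the free monoid on~$\Sigma$. For $w\in\Sigma^*$, let
$w|i$ be the word obtained by truncating each letter of~$w$ to its first
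$i$ digits. Regard the graphs~$D_i$ as disjoint, and set
\[ \Pi_w=\bigcup_{i\in\N}\{\text{paths in $D_i$ labelled $w|i$}\}. \]
Thus $\Pi_\varnothing=\bigcup_iV_i$. If $D_i$ has a path labelled~$w|i$,
then the letters of $w|i$ are non-zero, and so $\omega(w|i)=\omega(w)$.
Each factorization $w=w'w''$ gives maps $\Pi_w\to\Pi_{w'}$ and
$\Pi_w\to\Pi_{w''}$, which send a path to its initial and final segment,
respectively.

\begin{lemma}\label{ultra}
There are free ultrafilters $\U_w$ on~$\Pi_w$ $(w\in\Sigma^*)$ such that,
for each factorization $w=w'w''$, these two maps carry $\U_w$ to
$\U_{w'}$ and~$\U_{w''}$, respectively.
\end{lemma}

\begin{proof}
Call $A\subseteq\Pi_\varnothing$ \emph{large} if $A\cap V_i$ is full
in~$D_i$ for infinitely many~$i$. By Lemma~\ref{zykov}\eqref{zykov2},
every finite cover of~$\Pi_\varnothing$ has a large member. So the
complements of the sets that are not large have the finite intersection
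property. Let $\U_\varnothing$ be an ultrafilter containing all these
complements. Its members are large, and in particular it is free.

We continue by induction on the length of~$w$. Let $w^-$ and~${}^-w$ be
obtained by deleting the last and the first letter of~$w$, respectively.
We claim that, for $A\in\U_{w^-}$ and $B\in\U_{{}^-w}$, some path
in~$\Pi_w$ has its initial segment in~$A$ and its final segment in~$B$.

If $w$ is a single letter, this holds because $A\cap B$ is large and
$w|i\in\Lambda_i$ for all sufficiently large~$i$. Otherwise write
$w=tw_0t'$ with $t,t'\in\Sigma$. The images of $A$ and~$B$ in~$\Pi_{w_0}$
both belong to~$\U_{w_0}$, so they meet. We can therefore glue a path
in~$A$ to a path in~$B$ along a common segment in~$\Pi_{w_0}$, which
proves the claim.

The sets of paths described in the claim thus form a filter base, and we
let $\U_w$ be any ultrafilter containing it. It is carried to $\U_{w^-}$
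and~$\U_{{}^-w}$, and the other factorizations follow by composition. It
is free because it is carried to~$\U_\varnothing$.
\end{proof}

Let $\series$ be the algebra of formal power series in the non-commuting
variables~$\Sigma$. Its elements are all the functions $\Sigma^*\to\K$,
with the product
\[ (fg)(w)=\sum_{w=w'w''}f(w')g(w''). \]
We write $\delta_w$ for the indicator function of the word~$w$. The next
proposition combines the work done so far.

\begin{proposition}\label{key}
Let $E$ be the space that Theorem~{\normalfont\ref{thmC}} associates with
the norms of Lemma~{\normalfont\ref{norms}}. There are a unital
homomorphism $\pi\colon\B(E)\to\series$ and a monoid homomorphism
$w\mapsto U_w,\ \Sigma^*\to\B(E),$ such that
\begin{equation}\label{keyeq}
\sum_{w\in\Sigma^*}|\omega(w)\,\pi(S)(w)|^r\le\|S\|^r\qquad(S\in\B(E))
\end{equation}
and
\[ \|U_w\|\le\omega(w),\qquad\pi(U_w)=\delta_w\qquad(w\in\Sigma^*). \]
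\end{proposition}

\begin{proof}
By composing with $\psi$ and~$\rho$, we see that it suffices to prove the
statement with~$\M$ in place of~$\B(E)$.

For $a\in\M$ and a path~$\gamma$ from $u$ to~$v$ in~$D_i$, write
$a(\gamma)=a_i(u,v)$. By Lemma~\ref{norms}\eqref{norms2}, we have
$|a(\gamma)|\le\|a\|/\omega(w)$ for $\gamma\in\Pi_w$, so we may define
\[ \pi(a)(w)=\lim_{\gamma\to\U_w}a(\gamma). \]
This map is linear and unital. If $a_i(u,z)b_i(z,v)\ne0$, then there are
paths from $u$ to~$z$ and from $z$ to~$v$, and together they must
form~$\gamma$. Hence
\[ (ab)(\gamma)=\sum_{\gamma=\gamma'\gamma''}a(\gamma')b(\gamma'')\qquad
(a,b\in\M). \]
Taking limits and using Lemma~\ref{ultra}, we find that $\pi$ is
multiplicative.

To prove~\eqref{keyeq}, let $\epsilon>0$, and let $W\subseteq\Sigma^*$ be
a finite, non-empty set which contains all final segments of its
members. For $w\in W$, choose $A_w\in\U_w$ on which
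$|a(\gamma)-\pi(a)(w)|\le\epsilon$. Working from the longest words to the
shortest, we can shrink these sets within their ultrafilters so that,
whenever $t\in\Sigma$ and $tw\in W$, each path in~$A_w$ is the final
segment of a path in~$A_{tw}$.

Choose $v\in A_\varnothing\cap V_i$, where $i$ is so large that
$w\mapsto w|i$ is injective on~$W$. Starting from~$v$ and extending
backwards one edge at a time, we obtain paths $\gamma_w\in A_w$
$(w\in W)$ whose initial vertices are distinct and form a tree with
root~$v$. Lemma~\ref{norms}\eqref{norms2} gives
$\sum_{w\in W}|\omega(w)a(\gamma_w)|^r\le\|a\|^r$. Since $\epsilon$
and~$W$ were arbitrary, \eqref{keyeq} follows.

Finally, for $t\in\Sigma$, set $U_t=((1+1/i)^{-1}T_{t|i})_{i\in\N}$, where
$T_{t|i}=0$ if $t|i$ is the zero string. Extend this definition
multiplicatively to~$\Sigma^*$. Then $\|U_w\|\le\omega(w)$ by
Lemma~\ref{norms}\eqref{norms1}. For a path $\gamma\in\Pi_w$ in~$D_i$,
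the number $U_t(\gamma)$ is $(1+1/i)^{-1}$ if $w|i=t|i$, and is zero
otherwise. As $i\to\infty$ along~$\U_w$, we conclude that
$\pi(U_t)=\delta_t$, and hence that $\pi(U_w)=\delta_w$ for each~$w$.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{thmA}}]
For $r=2$, the space~$E$ of Proposition~\ref{key} has the required
geometry by Theorem~\ref{thmC}. We verify \eqref{thmA1}
and~\eqref{thmA2} for both values of~$r$.

The formula $\chi(S)=\pi(S)(\varnothing)$ defines a continuous character
on~$\B(E)$. Choose letters $t_n\in\Sigma$ with $\kappa(t_n)=n$, and a
linear functional~$L$ on~$\K^{\N}$ which agrees with summation
on~$\ell_1$. For $S,T\in\B(E)$, set
\[ \Upsilon(S,T)=\sum_{n=1}^\infty\pi(S)(t_n)\,\pi(T)(t_n)
\qquad\text{and}\qquad
\lambda(S)=L\bigl((\pi(S)(t_nt_n))_{n\in\N}\bigr). \]
By~\eqref{keyeq} and the Cauchy--Schwarz inequality, the series converges
absolutely and $|\Upsilon(S,T)|\le\|S\|\,\|T\|$. The three factorizations
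of the word~$t_nt_n$ give
\begin{equation}\label{cobound}
\lambda(ST)=\chi(S)\lambda(T)+\Upsilon(S,T)+\lambda(S)\chi(T).
\end{equation}

Endow $\mathscr{A}=\B(E)\oplus\K$ with the continuous product
\[ (S,\alpha)(T,\beta)=
\bigl(ST,\ \chi(S)\beta+\alpha\chi(T)+\Upsilon(S,T)\bigr). \]
By~\eqref{cobound}, the linear bijection
$(S,\alpha)\mapsto(S,\alpha+\lambda(S))$ carries the product without the
term~$\Upsilon$ to this one, which is therefore associative. So
$\mathscr{A}$ is a unital Banach algebra under an equivalent norm. The
first coordinate projection defines an extension of~$\B(E)$ with kernel
$\{0\}\oplus\K$. This extension is singular and admissible, and the
homomorphism $S\mapsto(S,\lambda(S))$ splits it algebraically.

Let $S\mapsto(S,\lambda'(S))$ be any splitting homomorphism. Since
$\chi(U_{t_n})=0$, we have
\[ \lambda'(U_{t_n}^2)=\Upsilon(U_{t_n},U_{t_n})=1,
\qquad\text{whereas}\qquad
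\|U_{t_n}^2\|\le\omega(t_nt_n)=\frac1n. \]
Hence $\lambda'$ is discontinuous, and \eqref{thmA1} is proved.

For~\eqref{thmA2}, set $d(S)=L\bigl((n\,\pi(S)(t_n))_{n\in\N}\bigr)$.
Then $d(ST)=\chi(S)d(T)+d(S)\chi(T)$, so $d$ is a derivation into~$\K$,
on which $\B(E)$ acts through~$\chi$. It is discontinuous because
$d(U_{t_n})=n$ and $\|U_{t_n}\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{thmB}}]
Let $F$ be the space of Proposition~\ref{key} for $r=1$. The final clause
of the theorem has just been proved. As $F$ is separable, $\B(F)$ and all
its quotients have cardinality at most the continuum.

Conversely, let $\mathscr{C}$ be a unital Banach algebra of cardinality
at most the continuum. There are continuum many letters $t\in\Sigma$ with
$\kappa(t)=1$, so we can use them to list the closed unit ball
of~$\mathscr{C}$ as $\{c_t:\kappa(t)=1\}$. Set $c_t=0$ for all other
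letters, and extend $t\mapsto c_t$ to a monoid homomorphism
on~$\Sigma^*$. For each word~$w$, either $c_w=0$ or $\omega(w)=1$, and so
$\|c_w\|\le\omega(w)$. By~\eqref{keyeq},
\[ S\mapsto\sum_{w\in\Sigma^*}\pi(S)(w)\,c_w,\qquad
\B(F)\to\mathscr{C}, \]
is a contractive, unital homomorphism. It sends $U_t$ to~$c_t$, so it
maps the closed unit ball of~$\B(F)$ onto that of~$\mathscr{C}$. It
therefore induces an isometric isomorphism from a quotient of~$\B(F)$
onto~$\mathscr{C}$.
\end{proof}

\begin{remark}
There is little room to improve the geometry in our two theorems.
\begin{enumerate}
\item Neither basis can be symmetric, or even subsymmetric, because the
  space would then be isomorphic to its square and Johnson's theorem
  would apply.
\item For the same reason, the space in Theorem~\ref{thmA} cannot have
  both type~$2$ and cotype~$2$, since it would then be isomorphic to a
  Hilbert space by Kwapie\'n's theorem~\cite{kwapien}.
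\item The space in Theorem~\ref{thmB} cannot be superreflexive.
  Daws~\cite{daws} proved that $\B(X)$ is Arens regular for every
  superreflexive space~$X$. Arens regularity passes to quotients, and
  the convolution algebra $\ell_1(\mathbb{Z})$ is not Arens regular.
\end{enumerate}
\end{remark}

\begin{remark}
Our spaces differ sharply from Hilbert space with regard to paving.
Marcus, Spielman, and Srivastava~\cite{MSS} proved that an operator
on~$\ell_2$ with zero diagonal has compressions of arbitrarily small norm
to the pieces of a suitable finite partition of the basis. By contrast,
the contraction~$U_t$ has zero diagonal, and for every finite partition
of the basis, one of its compressions has norm one. Indeed, the only
idempotents in~$\series$ are $0$ and~$1$, so one of the corresponding
basis projections~$P$ has $\pi(P)=1$. Then $\pi(PU_tP)=\delta_t$, and
\eqref{keyeq} gives $\|PU_tP\|\ge1$.
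\end{remark}

\begin{thebibliography}{99}

\bibitem{bdl} W.~G.~Bade, H.~G.~Dales, and Z.~A.~Lykova, Algebraic and
  strong splittings of extensions of Banach algebras, \emph{Mem.\ Amer.\
  Math.\ Soc.}~\textbf{137} (1999), no.~656.

\bibitem{daws} M.~Daws, Arens regularity of the algebra of operators on a
  Banach space, \emph{Bull.\ London Math.\ Soc.}~\textbf{36} (2004),
  493--503.

\bibitem{ferenczi} V.~Ferenczi, A uniformly convex hereditarily
  indecomposable Banach space, \emph{Israel J.~Math.}~\textbf{102}
  (1997), 199--225.

\bibitem{gowers} W.~T.~Gowers, A solution to Banach's hyperplane problem,
  \emph{Bull.\ London Math.\ Soc.}~\textbf{26} (1994), 523--530.

\bibitem{GM} W.~T.~Gowers and B.~Maurey, Banach spaces with small spaces
  of operators, \emph{Math.\ Ann.}~\textbf{307} (1997), 543--568.

\bibitem{horvath} B.~Horv\'ath, When are full representations of algebras
  of operators on Banach spaces automatically faithful?, \emph{Studia
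  Math.}~\textbf{253} (2020), 259--282.

\bibitem{johnson} B.~E.~Johnson, Continuity of homomorphisms of algebras
  of operators, \emph{J.~London Math.\ Soc.}~\textbf{42} (1967),
  537--541.

\bibitem{KLS} T.~Kania, N.~J.~Laustsen, and R.~Skillicorn, A singular,
  admissible extension which splits algebraically, but not strongly, of
  the algebra of bounded operators on a Banach space, \emph{J.~Funct.\
  Anal.}~\textbf{271} (2016), 2888--2898.

\bibitem{KT} H.~A.~Kierstead and W.~T.~Trotter, Colorful induced
  subgraphs, \emph{Discrete Math.}~\textbf{101} (1992), 165--169.

\bibitem{kwapien} S.~Kwapie\'n, Isomorphic characterizations of inner
  product spaces by orthogonal series with vector valued coefficients,
  \emph{Studia Math.}~\textbf{44} (1972), 583--595.

\bibitem{LS1} N.~J.~Laustsen and R.~Skillicorn, Splittings of extensions
  and homological bidimension of the algebra of bounded operators on a
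  Banach space, \emph{C.~R.\ Math.\ Acad.\ Sci.\ Paris}~\textbf{354}
  (2016), 459--463.

\bibitem{LS2} N.~J.~Laustsen and R.~Skillicorn, Extensions and the weak
  Calkin algebra of Read's Banach space admitting discontinuous
  derivations, \emph{Studia Math.}~\textbf{236} (2017), 51--62.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach
  spaces~II}, Springer-Verlag, 1979.

\bibitem{LiuShen1} R.~Liu and J.~Shen, Inverse-limit detection envelopes
  as Calkin algebras, preprint, arXiv:2609.32330.

\bibitem{LiuShen2} R.~Liu and J.~Shen, Duals of separable Banach spaces
  as Calkin algebras and universal ideal quotients, preprint,
  arXiv:2609.32334.

\bibitem{MSS} A.~W.~Marcus, D.~A.~Spielman, and N.~Srivastava,
  Interlacing families~II: Mixed characteristic polynomials and the
  Kadison--Singer problem, \emph{Ann.\ of Math.}~\textbf{182} (2015),
  327--350.

\bibitem{MR} B.~Maurey and H.~P.~Rosenthal, Normalized weakly null
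  sequence with no unconditional subsequence, \emph{Studia
  Math.}~\textbf{61} (1977), 77--98.

\bibitem{read} C.~J.~Read, Discontinuous derivations on the algebra of
  bounded operators on a Banach space, \emph{J.~London Math.\
  Soc.}~\textbf{40} (1989), 305--326.

\bibitem{zykov} A.~A.~Zykov, On some properties of linear complexes,
  \emph{Mat.\ Sbornik N.S.}~\textbf{24} (1949), 163--188.

\end{thebibliography}
\end{document}
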